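\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Op}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\LARGE\bf Kronecker product Lax pairs over an arbitrary algebra and their Hamiltonian structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Kronecker products of constant matrices with the AKNS Lax pair give coupled hierarchies whose fields lie in a finite-dimensional algebra $A$. The known Hamiltonian constructions need a nondegenerate invariant form on $A$. We remove this condition. For every $A$, commutative or not, the hierarchy is bi-Hamiltonian on the open set of soliton-free Schwartz potentials. The Poisson operators are explicit and nonlocal, and their ratio is the usual recursion operator. The result is sharp: near any other scalar potential the hierarchy preserves a symplectic form, local or not, if and only if the Jordan algebra of $A$ has a nondegenerate invariant form. In particular, Ma's bi-integrable coupling of the defocusing NLS hierarchy is bi-Hamiltonian on the whole Schwartz space, while that of the focusing hierarchy preserves no symplectic form near a soliton.

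PACS Number(s): 02.30.Ik, 05.45.Yv.

\section{Introduction}

A standard way to couple integrable equations is to let their fields take values in an algebra. The perturbation systems of Ma and Fuchssteiner [1] are of this kind, and Kronecker products of Lax pairs were considered by Ma and Guo [2]. Chakraborty and Roy Chowdhury [3] formed Kronecker products with projection type matrices and applied the trace identity of Tu [4] to three examples. Their algebras are direct sums of copies of $\C$, so their systems separate after a complex linear change of variables; compare [5]. Strachan and Zuo [6] obtained bi-Hamiltonian hierarchies over every commutative Frobenius algebra. Noncommutative algebras with a trace were treated by Olver and Sokolov [7], and Jordan pairs by Svinolupov [8]. More recent families of algebra-valued systems are given by Ma [9] and by G\"urses and Pekcan [10]. The Hamiltonian constructions in this literature, including the variational identity of Ma and Chen [11], rest on a nondegenerate invariant form. Zhang and Tam [12] met couplings to which such identities do not apply. The simplest case without such a form is
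\[
u_t=K(u),\qquad v_t=K'(u)[v],\qquad w_t=K'(u)[w], \tag{1}
\]
and Ma [13] asked whether it has any Hamiltonian structure.

Here we treat all Kronecker couplings of the AKNS hierarchy on the line. Theorem 1 gives a bi-Hamiltonian structure, with no condition on the algebra, wherever there are no solitons. Theorem 2 shows that this domain is optimal, even if arbitrary nonlocal symplectic forms are allowed. Together they answer the question on (1) for this hierarchy.

Several of the tools are classical. Scattering data linearize the flows and diagonalize the recursion operator [14, 15, 16], and rigorous treatments of the scattering map are in [17, 18]. It is also well known that a linear flow preserves many Poisson structures. We combine these facts to obtain brackets that do not come from an invariant form. The main new step is the obstruction in Theorem 2. It is found by passing from the polynomial flows to their generating function and examining its poles.

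\section{Formulation}

Let $M_0=\mathbf 1,M_1,\dots,M_d$ be a basis of a complex matrix algebra $A$. Any set of constant matrices generates such an algebra. Take
\[
U=M_0\otimes(-ik\sigma_3)+\sum_j M_j\otimes(q_j\sigma_++r_j\sigma_-).
\]
With $q=\sum q_jM_j$ and $r=\sum r_jM_j$, this is the $2\times2$ matrix over $A$
\[
U=-ik\sigma+Q,\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\r&0\end{pmatrix}.
\]
We write $Z^o$ for the off-diagonal part of a matrix and $E_{ij}$ for the matrix units. The phase space $\Sch$ consists of the off-diagonal matrices whose entries are $A$-valued Schwartz functions. A potential is \emph{scalar} if its entries lie in $\C\mathbf 1$. A map is \emph{holomorphic} if it is continuous and holomorphic on complex lines; for operators and forms this is meant jointly in all arguments. A prime on a map denotes its derivative in $Q$.

Put $\partial^{-1}=-\int_x^\infty$ and $\nabla=\partial_x-[U,\cdot\,]$. For $X\in\Sch$ define
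\[
X^\sharp=\sigma X+\partial^{-1}[Q,\sigma X],\qquad
LX=\frac i2\Big(\sigma X_x-\big[Q,\partial^{-1}[Q,\sigma X]\big]\Big).
\]
The operator $L$ maps $\Sch$ to itself. For the AKNS examples of [3], $iL$ is the recursion matrix of that paper, up to the signs of the components. Separating diagonal and off-diagonal parts gives
\[
\nabla X^\sharp=2i(k-L)X,\qquad \nabla\sigma=2\sigma Q. \tag{2}
\]
The coupled hierarchy is
\[
Q_{t_n}=K_n=L^n(\sigma Q),\qquad n\ge0. \tag{3}
\]
Indeed, by (2) the formal series $\Theta=\sigma+i\sum_{n\ge0}k^{-n-1}K_n^\sharp$ satisfies $\nabla\Theta=0$. Hence (3) is the equation $U_t-V_x+[U,V]=0$, where $V$ is the polynomial part of $\frac12k^n\Theta$. For instance $K_1=\frac i2Q_x$ and $K_2=-\frac14\sigma(Q_{xx}-2Q^3)$.

Identity (2) also gives a uniqueness property. Suppose that a formal series $Z$ in $k^{-1}$ has $\nabla Z=0$, has $Z^o$ in $\Sch$, and vanishes at $x=+\infty$. Then $Z=X^\sharp$ with $(k-L)X=0$, so $Z=0$. Applied to $\Theta^2-1$, this gives $\Theta^2=1$. It follows recursively that all coefficients of $\Theta$ are differential polynomials in $Q$, and that $\Theta\to\sigma$ at both ends of the line.

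Let $b\circ c=\frac12(bc+cb)$. There are two cases.

\medskip\noindent{\bf Case-1:} $A$ has a nondegenerate symmetric bilinear form $B$ with
\[
B(b\circ c,e)=B(c,b\circ e)\qquad\text{for all }b,c,e\in A. \tag{4}
\]
Such a form equals $\tau(b\circ c)$, where $\tau=B(\cdot,1)$. For commutative $A$ this is the Frobenius condition.

\medskip\noindent{\bf Case-2:} $A$ has no such form.

\medskip\noindent{\bf Example-I.} Let $A$ be spanned by $\mathbf 1,M_1,M_2$, with all products of $M_1,M_2$ equal to zero. For $Q=u+M_1v+M_2w$, each flow (3) has the form (1). Any combination of $M_1,M_2$ in the kernel of $\tau$ is orthogonal to all of $A$, so this is Case-2.

\medskip\noindent{\bf Example-II.} Let $A$ be the upper triangular $2\times2$ matrices. Write $q_1,q_2$ for the diagonal entries of $q$ and $q_3$ for its corner entry, and likewise for $r$. The flow $-2K_2$ joins two independent AKNS systems $(q_1,r_1)$, $(q_2,r_2)$ through
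\begin{align*}
q_{3t}&=\tfrac12q_{3xx}-q_1r_1q_3-q_1r_3q_2-q_3r_2q_2,\\
r_{3t}&=-\tfrac12r_{3xx}+r_1q_1r_3+r_1q_3r_2+r_3q_2r_2 .
\end{align*}
Take $b=c=\mathrm{diag}(1,0)$ and the corner unit $e$ in (4). This gives $\frac12\tau(e)=\frac14\tau(e)$, so $\tau(e)=0$. Since $e\circ A\subset\C e$, this too is Case-2.

\medskip
We shall use scattering data. For real $k$, let $\Phi$ and $\Psi$ be the solutions of $\psi_x=U\psi$ asymptotic to $e^{-ikx\sigma}$ at $-\infty$ and $+\infty$ respectively. Put $T=\Psi^{-1}\Phi$, $a=T_{11}$ and $\tilde a=T_{22}$. Subscripts $\cdot j$ and $j\cdot$ denote columns and rows. We recall a standard consequence of the Volterra equations [14]. The functions
\[
\mu=e^{ikx}\Phi_{\cdot1},\qquad e^{-ikx}\Psi_{\cdot2},\qquad \nu=e^{-ikx}(\Psi^{-1})_{1\cdot},\qquad a=\nu\mu
\]
are entire in $Q$. They extend to bounded continuous functions on $\im k\ge0$, holomorphic in the interior, and they tend to their values for $Q=0$ as $|k|\to\infty$. The corresponding statements for $\im k\le0$ follow from the symmetry
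\[
q\leftrightarrow r,\qquad k\to-k, \tag{5}
\]
which exchanges $a$ and $\tilde a$ and changes each $K_n$ at most by a sign.

We call $Q$ \emph{soliton-free} if $a(k)$ is invertible for $\im k\ge0$ and $\tilde a(k)$ is invertible for $\im k\le0$. Thus real zeros are excluded as well. These potentials form an open set $\Op\subset\Sch$ containing $0$. On $\Op$ define
\[
\rho=T_{21}a^{-1},\qquad \tilde\rho=T_{12}\tilde a^{-1},\qquad
\Gamma(Q)=\begin{pmatrix}0&\tilde\rho\\ \rho&0\end{pmatrix}.
\]
The letter $\Sch$ is also used for Schwartz functions of $k$.

\section{Hamiltonian Structure}

Fix any nondegenerate symmetric bilinear form $g$ on the vector space $A$. It need not be related to the multiplication. Put
\[
\langle X,Y\rangle=\int\big(g(X_{12},Y_{21})+g(X_{21},Y_{12})\big), \tag{6}
\]
with integration over $x$ or $k$ as appropriate. Transposes and gradients $\delta H$ refer to this pairing. Left multiplication by $\sigma$ is skew.

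The next lemma is the completeness of squared eigenfunctions [15, 16], in the form needed here. It is proved in the Appendix.

\medskip\noindent{\bf Lemma 1.} {\it The map $\Gamma:\Op\to\Sch$ is holomorphic and injective. Its derivative $D=\Gamma'(Q)$ is a bijection of $\Sch$, with inverse
\[
RF=\frac1{2\pi}\int\big[\sigma,\Psi\sigma F\Psi^{-1}\big]\,dk. \tag{7}
\]
The operators $D,R,D^t,R^t$ map $\Sch$ to $\Sch$ and depend holomorphically on $Q$. Moreover
\[
DL=kD,\qquad DK_n=k^n\sigma\Gamma. \tag{8}
\]}

Consider the holomorphic functionals whose gradient is a holomorphic map into $\Sch$. They include the integrals of differential polynomials without constant or linear terms. An operator $P$ is \emph{Poisson} if $\{H_1,H_2\}=\langle\delta H_1,P\,\delta H_2\rangle$ is a Lie bracket on this class.

\medskip\noindent{\bf Theorem 1.} {\it Let $A$ be arbitrary. On $\Op$ put
\[
P_m=L^mR\sigma R^t,\qquad H_n=\int k^n\,g\big(\rho(k),\tilde\rho(k)\big)\,dk\qquad(m,n\ge0).
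\]
Every linear combination of the $P_m$ is Poisson, the $H_n$ commute for all these brackets, and
\[
K_{n+m}=P_m\,\delta H_n .
\]
In particular $K_{n+1}=P_0\,\delta H_{n+1}=P_1\,\delta H_n$. The operator $P_0$ is invertible, and its inverse is a symplectic form preserved by all the $K_n$.}

\medskip\noindent{\it Proof.} By (8), a linear combination of the $P_m$ equals $RJR^t$, where $J=f(k)\sigma$ for a polynomial $f$. The operator $J$ is skew and independent of $Q$.

For fixed $F\in\Sch$, let $\partial_F$ be the vector field $Q\mapsto RF$. Since $\partial_F\Gamma=F$ and $D$ is injective, these fields commute. For a functional $H$ put $\hat H=R^t\delta H$. Then $\partial_FH=\langle\hat H,F\rangle$, and therefore
\[
h(F_1,F_2)=\langle\partial_{F_1}\hat H,F_2\rangle
\]
is symmetric. Take any functionals $H^{(1)},H^{(2)},H^{(3)}$, with forms $h_1,h_2,h_3$, and let $F_j=J\hat H^{(j)}$ at the point considered. We have $\{H^{(1)},H^{(2)}\}=\langle\hat H^{(1)},J\hat H^{(2)}\rangle$, so
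\[
\partial_F\{H^{(1)},H^{(2)}\}=h_1(F,F_2)-h_2(F,F_1).
\]
By symmetry of the $h_j$, the bracket has gradient $D^t(\partial_{F_2}\hat H^{(1)}-\partial_{F_1}\hat H^{(2)})$, and so belongs to our class. Setting $F=F_3$ and summing cyclically gives zero. This is the Jacobi identity.

Next, $H_n=\frac12\langle k^n\Gamma,\Gamma\rangle$ has gradient $D^t(k^n\Gamma)$. Hence
\[
P_m\,\delta H_n=R(k^{m+n}\sigma\Gamma)=K_{m+n},\qquad
\{H_l,H_n\}=\langle k^l\Gamma,Jk^n\Gamma\rangle=0 .
\]
Finally $P_0^{-1}=D^t\sigma D$. The form $\langle\sigma DX,DY\rangle$ is the pullback of a constant nondegenerate form, and the linear fields $k^n\sigma\Gamma$ preserve that constant form. $\Box$

\medskip
In the defocusing reduction there is no restriction on the data. Let $*$ be an antilinear involution of $A$ that reverses products. Call it \emph{positive} if $A$ has a unital matrix representation with nilpotent kernel in which $*$ becomes the Hermitian adjoint.

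\medskip\noindent{\bf Corollary.} {\it If $*$ is positive, the real hierarchy $Q_t=iK_n$, $n\ge1$, is bi-Hamiltonian on the whole real Schwartz space $r=q^*$.}

\medskip\noindent{\it Proof.} Invertibility can be tested in the given representation. There, for $\im k\ge0$,
\[
(\mu_1^*\mu_1-\mu_2^*\mu_2)_x=4\,(\im k)\,\mu_2^*\mu_2\ge0 .
\]
So $\mu_1^*\mu_1\ge1$, and letting $x\to+\infty$ gives $a^*a\ge1$. The symmetry (5) deals with $\tilde a$. Thus the real space lies in $\Op$.

For real $k$ we have $T^*\sigma T=\sigma$, which gives $\tilde\rho=\rho^*$. Hence the complex-linear bijection $D$ preserves the real subspace $X_{21}=X_{12}^*$, and so does $R$. Choose $g$ real on the Hermitian elements of $A$. Then the pairing (6), the functionals $H_n$ and the operators $iP_m$ are real, and Theorem 1 applies. $\Box$

\medskip
In Example-I the involution $M_j^*=M_j$ is positive. The corollary therefore covers the system
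\begin{align*}
iu_t+u_{xx}&=2|u|^2u,\\
iv_t+v_{xx}&=4|u|^2v+2u^2\bar v,\\
iw_t+w_{xx}&=4|u|^2w+2u^2\bar w,
\end{align*}
with its whole hierarchy and for all Schwartz data.

We now determine whether solitons can be admitted. A \emph{symplectic form} means a closed holomorphic $2$-form $\Omega$ such that $\Omega_Q(X,\cdot)=0$ implies $X=0$. No locality is assumed. A vector field $X$ preserves $\Omega$ if
\[
(\Lie_X\Omega)(\eta,\zeta)=(\partial_X\Omega)(\eta,\zeta)+\Omega(X'\eta,\zeta)+\Omega(\eta,X'\zeta) \tag{9}
\]
vanishes for all $\eta,\zeta$. Here $\partial_X$ is the directional derivative in $Q$. Hamiltonian vector fields have this property.

\medskip\noindent{\bf Theorem 2.} {\it Let $p$ be a scalar potential. Some neighbourhood of $p$ in $\Sch$ carries a symplectic form preserved by all the $K_n$ if and only if $p$ is soliton-free or $A$ is in Case-1.}

\medskip
The proof uses the generating function of the hierarchy, whose flows are the analogues of the resolvent flows of [19]. For $\im k>0$ we have
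\[
\mu_2=\int_{-\infty}^xe^{2ik(x-y)}r\mu_1\,dy,\qquad
\nu_2=\int_x^\infty e^{2ik(y-x)}\nu_1q\,dy .
\]
Together with $\mu_{1x}=q\mu_2$ and $\nu_{1x}=-\nu_2r$, these show that $\mu_2,\nu_2$ are Schwartz functions, locally uniformly in $(k,Q)$. They also give $a=1+O(1/\im k)$. Wherever $a(k,Q)$ is invertible, put
\[
\Pi=\mu a^{-1}\nu,\qquad G(k)=-2i\sigma\Pi^o\in\Sch . \tag{10}
\]
The field $G$ is holomorphic in $(k,Q)$. We have $\nabla\Pi=0$ and $\Pi\to E_{11}$ at $+\infty$, so $\Pi=E_{11}+(\sigma\Pi^o)^\sharp$. Then (2) gives
\[
(k-L)G=K_0. \tag{11}
\]
The series $\sum k^{-n-1}K_n$ need not converge to $G$. It nevertheless determines the invariant forms.

\medskip\noindent{\bf Lemma 2.} {\it If a holomorphic $2$-form $\Omega$ on an open subset of $\Sch$ is preserved by all the $K_n$, then it is preserved by $G(k)$ wherever that field is defined.}

\medskip\noindent{\it Proof.} By density and continuity it suffices to prove that $\gamma(k)=(\Lie_{G(k)}\Omega)_Q(\eta,\zeta)$ vanishes when the entries of $Q,\eta,\zeta$ are polynomials times $e^{-x^2}$. Write $\langle x\rangle=(1+x^2)^{1/2}$ and
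\[
\|X\|=\max_{j\le s}\,\sup_x\,\langle x\rangle^s|\partial_x^jX| .
\]
By continuity of $\Omega$ and Cauchy's inequality, there is $s\ge2$ such that (9) is bounded by a constant times the supremum of $\|X\|$ over the potentials $Q+\varepsilon_1\eta+\varepsilon_2\zeta$, $|\varepsilon_j|\le1$. The following two estimates are uniform on that set.

First, let $|X|_h=\sup_{|\im x|<h}\langle\operatorname{Re}x\rangle^s|X(x)|$. Use Cauchy's inequality for $\partial_x$, and compute $\partial^{-1}$ along horizontal lines. This gives
\[
|LX|_{h'}\le\frac{C_0}{h-h'}\,|X|_h\qquad(0<h'<h\le1).
\]
Pass from $h=1$ to $h=\frac12$ in $\ell$ equal steps. Since $\|X\|\le C_1|X|_{1/2}$, we obtain
\[
\|K_\ell\|\le(C\ell)^\ell\qquad(\ell\ge1). \tag{12}
\]

Second, the inverse of $k-\frac i2\sigma\partial_x$ is a convolution whose kernel is bounded by $2e^{-2|x|\im k}$. Its norm for $\|\cdot\|$ is $O(1/\im k)$. The remaining part of $L$ is bounded in this norm. So there is $\kappa$ such that, for $\im k\ge\kappa$, the element $a$ is invertible and
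\[
\|X\|\le\|(k-L)X\|\qquad(X\in\Sch). \tag{13}
\]

Put $G_\ell=G-\sum_{n<\ell}k^{-n-1}K_n$. By (11), $(k-L)G_\ell=k^{-\ell}K_\ell$. By hypothesis, $\Lie_G\Omega=\Lie_{G_\ell}\Omega$. Thus (12) and (13) give
\[
|\gamma(k)|\le C_2\,(C\ell/|k|)^\ell\qquad(\im k\ge\kappa,\ \ell\ge1).
\]
Increase $\kappa$ so that $\kappa\ge eC$, and take $\ell=\lfloor|k|/(eC)\rfloor$. Then $|\gamma(k)|\le C_3e^{-|k|/(eC)}$ on this half-plane.

A nonzero bounded holomorphic function on a half-plane satisfies
\[
\int\frac{\log|\gamma(t+i\kappa)|}{1+t^2}\,dt>-\infty
\]
along its boundary. Our estimate violates this, so $\gamma=0$ for $\im k\ge\kappa$. The zeros of $\det a$ in the open upper half-plane are isolated, and analytic continuation completes the proof. $\Box$

\medskip\noindent{\it Proof of Theorem 2.} If $p\in\Op$, use Theorem 1. In Case-1 the form $\langle\sigma X,Y\rangle$ with $g=B$ is preserved on all of $\Sch$. This is the familiar local structure [6, 7, 11], and a proof is included in the Appendix.

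Conversely, let $p\notin\Op$ and let $\Omega$ be an invariant symplectic form near $p$. Write $a(k,p)=a_0(k)\mathbf 1$. By (5) we may assume that $a_0(z)=0$ with $\im z\ge0$. Put
\[
\alpha(\xi)=\partial_\xi a(z,p)=\int\nu\xi\mu\,dx\qquad(\xi\in\Sch).
\]
The second equality follows by integrating $(\nu\,\partial_\xi\mu)_x=\nu\xi\mu$.

{\it Step 1: we may assume $\im z>0$.} Suppose $z$ is real. As $x\to+\infty$ we have $\nu\to(1,0)$ and $\mu=(0,\beta e^{2izx})^T+o(1)$, where $\beta=T_{21}(z)\ne0$. Take a real bump function $\theta$ with integral $1$, and for $\varepsilon\in\C$ define the scalar potential $\xi_\varepsilon$ by
\[
(\xi_\varepsilon)_{12}=\varepsilon\,\theta(x-x_0)e^{-2izx},\qquad(\xi_\varepsilon)_{21}=-\overline{(\xi_\varepsilon)_{12}} .
\]
Then $\alpha(\xi_\varepsilon)=\beta\varepsilon+o(1)|\varepsilon|$ as $x_0\to+\infty$. For large $x_0$ this is a real-linear automorphism of $\C$. Apply the implicit function theorem, with $k$ as a continuous parameter in the closed half-plane. For $k$ near $z$ it gives a small $\varepsilon$ with $a(k,p+\xi_\varepsilon)=0$. Choose $\im k>0$ and replace $(z,p)$ by $(k,p+\xi_\varepsilon)$.

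{\it Step 2: the poles of $G$.} At $(z,p)$ the matrix $\mu\nu$ has scalar entries, rank one and trace $a_0(z)=0$. So it is not diagonal, and
\[
Y=-2i\sigma(\mu\nu)^o
\]
is a nonzero scalar element of $\Sch$. Since
\[
\alpha(\xi)=\int\big(\xi_{12}(\mu\nu)_{21}+\xi_{21}(\mu\nu)_{12}\big)\,dx,
\]
the map $\alpha:\Sch\to A$ is onto. Differentiate (10) at $Q=p$ and let $k\to z$. The highest powers of $a_0^{-1}$ arise only from derivatives of $a^{-1}$. Whatever the multiplicity of $z$, we get the following limits in $\Sch$:
\[
a_0G\to Y,\qquad a_0^2\,G'\xi\to-\alpha(\xi)Y,\qquad
a_0^3\,G''(\xi,\eta)\to2\big(\alpha(\xi)\circ\alpha(\eta)\big)Y. \tag{14}
\]

{\it Step 3: a nondegenerate form.} By Lemma 2, $\Lie_G\Omega=0$ near $p$ for each $k\ne z$ close to $z$. Multiply (9) at $p$ by $a_0^2$ and use (14). The result is
\[
\Omega_p\big(\alpha(\eta)Y,\zeta\big)=\Omega_p\big(\alpha(\zeta)Y,\eta\big).
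\]
As $\alpha$ is onto, $\Omega_p(cY,\zeta)=0$ for all $c\in A$ whenever $\alpha(\zeta)=0$. Hence
\[
B\big(c,\alpha(\zeta)\big)=\Omega_p(cY,\zeta)
\]
defines a symmetric bilinear form on $A$. It is nondegenerate, because $\Omega_p$ is nondegenerate and $cY\neq0$ for $c\ne0$.

{\it Step 4: invariance.} Differentiate $(\Lie_G\Omega)(\eta,\zeta)=0$ at $p$ in the direction $\xi$, and multiply by $a_0^3$. A term containing a derivative of $\Omega$ contains only $G$ or $G'$, so it tends to zero by (14). The two terms with $G''$ give
\[
B\big(\alpha(\xi)\circ\alpha(\eta),\alpha(\zeta)\big)=B\big(\alpha(\xi)\circ\alpha(\zeta),\alpha(\eta)\big).
\]
Since $\alpha$ is onto, this is (4). $\Box$

\medskip\noindent{\bf Remark.} The necessity proof also applies to a smooth real symplectic form on the focusing space $r=-q^*$ that is preserved by the flows $iK_n$. At each real point, extend $\Omega$ and its derivatives complex-multilinearly. The test functions of Lemma 2 and the perturbation in Step 1 can be taken in the real space. The identities of Steps 3 and 4 then extend by linearity.

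\medskip
The potential $q=-r=\operatorname{sech}x$ has $a_0(k)=(k-i/2)/(k+i/2)$. So the hierarchy preserves a symplectic form on all of $\Sch$ exactly in Case-1. For Examples I and II, the scalar potentials near which it preserves one are exactly the soliton-free ones. By the Remark, the coupling (1) of the focusing NLS hierarchy preserves none near $u=\operatorname{sech}x$, $v=w=0$.

\section{Conclusion}

Every Kronecker product coupling of the AKNS hierarchy is bi-Hamiltonian on the soliton-free potentials. The invariant form required by the trace identity is unnecessary there, and it becomes necessary at every scalar potential outside that set. For Ma's coupling of NLS this gives opposite global answers in the defocusing and focusing cases. The brackets and Hamiltonians of Theorem 1 are nonlocal. Theorem 2 concerns nondegenerate structures common to the whole hierarchy, and does not decide whether a single flow can be Hamiltonian near a soliton. Couplings of the Kaup--Newell and KdV spectral problems are not treated here.

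\section{Appendix}

\noindent{\bf Proof of Lemma 1.}

{\it Estimates.} Let $k$ be real. The matrices $e^{ikx\sigma}\Phi$, $e^{ikx\sigma}\Psi$ and their inverses solve linear Volterra equations with coefficient $e^{ikx\sigma}Qe^{-ikx\sigma}$. The $l$-th $k$-derivative of this coefficient is $O(\langle x\rangle^l|Q|)$. By Gronwall's inequality all $k$-derivatives of these matrices are bounded uniformly in $(x,k)$. The same then holds for $T^{\pm1}$ and, on $\Op$, for $\rho$ and $\tilde\rho$.

Call a function \emph{negligible} on a half-line if each derivative $\partial_x^j\partial_k^l$ is $O(\langle k\rangle^j\langle x\rangle^{-N})$ for all $N$. The same equations show that $\Psi^{\pm1}-e^{\mp ikx\sigma}$ is negligible for $x\ge0$, and that $\Phi^{\pm1}-e^{\mp ikx\sigma}$ is negligible for $x\le0$.

All bounds here and below are locally uniform in $Q$. By Cauchy's formula, pointwise holomorphy in $Q$ therefore gives holomorphy with values in $\Sch$.

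{\it The derivative.} Put
\begin{align*}
\chi_+&=\Psi(1+\rho E_{21})=(\Phi_{\cdot1}a^{-1},\Psi_{\cdot2}),\\
\chi_-&=\Psi(1+\tilde\rho E_{12})=(\Psi_{\cdot1},\Phi_{\cdot2}\tilde a^{-1}).
\end{align*}
Then $\chi_\pm=\Phi u_\pm(k)$, with $u_+$ upper triangular and $u_-$ lower triangular. Integrate $(\chi_\pm^{-1}\partial_X\chi_\pm)_x=\chi_\pm^{-1}X\chi_\pm$ over the line. By triangularity, $-\infty$ contributes nothing to the relevant entries, and we get
\[
(DX)_{21}=\int(\chi_+^{-1}X\chi_+)_{21}\,dx,\qquad
(DX)_{12}=\int(\chi_-^{-1}X\chi_-)_{12}\,dx. \tag{15}
\]
For any $Z$ we have $(\chi_\pm^{-1}Z\chi_\pm)_x=\chi_\pm^{-1}(\nabla Z)\chi_\pm$. Apply this to $Z=X^\sharp$, which tends to $0$ at $+\infty$ and to a diagonal matrix at $-\infty$. The boundary terms vanish, so (2) gives $DL=kD$.

By (15), $DX$ has bounded $k$-derivatives, and so does $k^nDX=DL^nX$. Hence $D$ maps $\Sch$ to $\Sch$. Conjugating $Q$ by $e^{\varepsilon\sigma/2}$ conjugates $\Gamma$ in the same way, so $DK_0=\sigma\Gamma$. This proves (8) and shows that $\Gamma\in\Sch$.

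{\it Injectivity.} The matrices $m_\pm=\chi_\pm e^{ikx\sigma}$ extend holomorphically to $\pm\im k>0$ and tend to $1$ at infinity. As complex matrices they have determinant $1$ on the real axis, and hence everywhere.

Suppose two potentials have the same $\Gamma$. Then $m_+^{(2)}(m_+^{(1)})^{-1}$ and $m_-^{(2)}(m_-^{(1)})^{-1}$ both equal $\Psi^{(2)}(\Psi^{(1)})^{-1}$ on the real axis. By Liouville's theorem this matrix is $1$, so the potentials coincide.

Similarly, if $DX=0$, the functions $(\partial_Xm_\pm)m_\pm^{-1}$ both equal $(\partial_X\Psi)\Psi^{-1}$ on the real axis, and they vanish at infinity. Thus $\partial_X\Psi=0$ and $X=0$.

{\it Mapping properties.} On each half-line in $x$, the kernels of (7) and (15) have the form
\[
e^{2ikx}c_1(k)+e^{-2ikx}c_2(k)+\text{negligible},
\]
where $c_1,c_2$ have bounded derivatives. For (15) this holds because $X$ is off-diagonal. For (7) on $x\le0$, write $\Psi=\Phi T^{-1}$; the commutator with $\sigma$ removes the non-oscillating diagonal term. Integration of such a kernel against a Schwartz function of $k$ gives a Schwartz function of $x$. Thus $R$ and $D^t$ map $\Sch$ to $\Sch$.

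{\it Surjectivity.} For $F\in\Sch$ put
\[
W=\Psi\sigma F\Psi^{-1},\qquad Z(x,k)=\frac1{2\pi i}\int\frac{W(x,s)}{k-s}\,ds .
\]
Since $\nabla W=0$ and $U(s)-U(k)=i(k-s)\sigma$, we have $\nabla Z=RF$. The same holds for the boundary values $Z_\pm$ from $\pm\im k>0$, which satisfy $Z_--Z_+=W$. So (15) gives
\[
(DRF)_{21}=\Big[(\chi_+^{-1}Z_+\chi_+)_{21}\Big]_{-\infty}^{+\infty},\qquad
(DRF)_{12}=\Big[(\chi_-^{-1}Z_-\chi_-)_{12}\Big]_{-\infty}^{+\infty}.
\]
Let $C_+$ be the Cauchy projection onto functions holomorphic in the upper half-plane, so that $Z_+=-C_+W$. For a Schwartz function $f$, the Fourier transform shows that, uniformly in $k$,
\[
C_+(e^{2ikx}f)-e^{2ikx}f\to0\quad(x\to+\infty),\qquad C_+(e^{2ikx}f)\to0\quad(x\to-\infty).
\]

As $x\to+\infty$, $W=e^{-2ikx}F_{12}E_{12}-e^{2ikx}F_{21}E_{21}$ up to an error that tends to zero in the Schwartz topology in $k$. Therefore
\[
Z_+=e^{2ikx}F_{21}E_{21}+o(1),\qquad Z_-=e^{-2ikx}F_{12}E_{12}+o(1),
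\]
and the contributions of $+\infty$ are $F_{21}$ and $F_{12}$.

As $x\to-\infty$, $W=e^{-ikx\sigma}T^{-1}\sigma FTe^{ikx\sigma}$ up to such an error. Hence $Z_+$ is upper triangular and $Z_-$ is lower triangular, up to $o(1)$. The same is true of $\chi_+$ and $\chi_-$, so $-\infty$ contributes nothing. Thus $DR=1$, and $R=D^{-1}$.

Finally, (7) shows that $R^tX$ has bounded $k$-derivatives for $X\in\Sch$. The operator $L^t$ preserves $\Sch$, because its integral is multiplied on both sides by entries of $Q$. From $Rk=LR$ we get $k^nR^tX=R^t(L^t)^nX$. So $R^t$ maps $\Sch$ to $\Sch$. $\Box$

\medskip\noindent{\bf The local structure in Case-1.}

We first construct an invariant form, as in [20]. Let $\mathfrak p$ be the off-diagonal $2\times2$ matrices over $A$. The Lie algebra $\mathfrak k=\mathfrak p\oplus[\mathfrak p,\mathfrak p]$ contains $\sigma=[E_{12},E_{21}]$. On $\mathfrak p$ put $(X,Y)=B(X_{12},Y_{21})+B(X_{21},Y_{12})$. The triple product
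\[
\{b,c,e\}=bce+ecb=2\big((b\circ c)\circ e+b\circ(c\circ e)-c\circ(b\circ e)\big)
\]
is symmetric in its outer arguments, and by (4) it satisfies $B(\{b,c,e\},f)=B(e,\{c,b,f\})$. It follows that $[\mathfrak p,\mathfrak p]$ acts on $\mathfrak p$ by skew operators, and that
\[
\big([[X_1,X_2],X_3],X_4\big)=\big([[X_3,X_4],X_1],X_2\big).
\]
So the rule $(h,[X,Y])=([h,X],Y)$ defines a symmetric form on $[\mathfrak p,\mathfrak p]$. With the two summands taken orthogonal, the Jacobi identity shows that the resulting form on $\mathfrak k$ is invariant.

For $X\in\Sch$ put $N_X=\frac1{2i}\sum_{n\ge0}k^{-n-1}(L^nX)^\sharp$. Both $N_X$ and $\Theta$ have coefficients in $\mathfrak k$, and $\nabla N_X=X$ by (2). The uniqueness property of Section 2 gives $\partial_X\Theta=[N_X,\Theta]$. By invariance,
\[
\int\big((\partial_X\Theta,Y)-(\partial_Y\Theta,X)\big)\,dx=\Big[\big(\Theta,[N_Y,N_X]\big)\Big]_{-\infty}^{+\infty}.
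\]
At both ends $\Theta=\sigma$ and $N_Y$ is diagonal, so the right side equals the difference of the boundary values of $([\sigma,N_Y],N_X)=0$. Since $\Theta^o=i\sigma\sum k^{-n-1}K_n$, the expression $\langle\sigma K_n'X,Y\rangle$ with $g=B$ is symmetric in $X,Y$. By (9), every $K_n$ preserves the constant form $\langle\sigma X,Y\rangle$. $\Box$

\section{References}

\noindent[1] W. X. Ma and B. Fuchssteiner, Chaos Solitons Fractals {\bf 7} (1996) 1227.

\noindent[2] W. X. Ma and F. K. Guo, Int. J. Theor. Phys. {\bf 36} (1997) 697.

\noindent[3] A. Chakraborty and A. Roy Chowdhury, A new form of Kr\"onecker product-Lax pair and coupled systems, arXiv:1706.07961.

\noindent[4] G. Z. Tu, J. Math. Phys. {\bf 30} (1989) 330.

\noindent[5] M. B{\l}aszak, B. M. Szablikowski and B. Silindir, Construction and separability of nonlinear soliton integrable couplings, arXiv:1202.2682.

\noindent[6] I. A. B. Strachan and D. Zuo, Frobenius manifolds and Frobenius algebra-valued integrable systems, arXiv:1403.0021; Integrability of the Frobenius algebra-valued KP hierarchy, arXiv:1511.05245.

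\noindent[7] P. J. Olver and V. V. Sokolov, Commun. Math. Phys. {\bf 193} (1998) 245.

\noindent[8] S. I. Svinolupov, Commun. Math. Phys. {\bf 143} (1992) 559.

\noindent[9] W. X. Ma, Axioms {\bf 13} (2024) 481; Phys. Lett. A {\bf 523} (2024) 129783.

\noindent[10] M. G\"urses and A. Pekcan, Method of $\mathcal M_n$-extension via Frobenius companion matrices, arXiv:2503.05635.

\noindent[11] W. X. Ma and M. Chen, J. Phys. A {\bf 39} (2006) 10787.

\noindent[12] Y. Zhang and H. Tam, Chaos Solitons Fractals {\bf 39} (2009) 1109.

\noindent[13] W. X. Ma, Integrable couplings and matrix loop algebras, AIP Conf. Proc. {\bf 1562} (2013) 105; see also W. X. Ma and L. Gao, Mod. Phys. Lett. B {\bf 23} (2009) 1847.

\noindent[14] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. {\bf 53} (1974) 249.

\noindent[15] D. J. Kaup, J. Math. Anal. Appl. {\bf 54} (1976) 849.

\noindent[16] V. S. Gerdjikov, G. Vilasi and A. B. Yanovski, {\it Integrable Hamiltonian Hierarchies}, Springer, 2008.

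\noindent[17] R. Beals and R. R. Coifman, Commun. Pure Appl. Math. {\bf 37} (1984) 39.

\noindent[18] R. Beals and D. H. Sattinger, Commun. Math. Phys. {\bf 138} (1991) 409.

\noindent[19] R. Killip and M. Vi\c{s}an, Ann. of Math. {\bf 190} (2019) 249.

\noindent[20] M. Koecher, Amer. J. Math. {\bf 89} (1967) 787; {\bf 90} (1968) 476.

\end{document}
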